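# A short proof of Stewart's theorem on prime factors of binary recurrence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_n=a\alpha^n+b\beta^n$ be a non-degenerate binary recurrence sequence with $a/b$ and $\alpha/\beta$ multiplicatively dependent. Stewart proved that, for large $n$, the term $u_n$ has a prime factor exceeding $n\exp(\log n/(104\log\log n))$. We give a short effective proof that quotes no estimate for linear forms in logarithms and uses no cyclotomic polynomials. It replaces $104$ by $45$. It also gives Stewart's companion theorem, for arbitrary non-degenerate binary recurrences and almost all $n$.

## 1. Introduction

Let $(u_n)_{n\ge0}$ be a sequence of integers with $u_n=ru_{n-1}+su_{n-2}$, where $r,s\in\mathbb Z$ and $r^2+4s\ne0$. Then $u_n=a\alpha^n+b\beta^n$, where $\alpha,\beta$ are the roots of $x^2-rx-s$. We assume throughout that the sequence is *non-degenerate*: $ab\alpha\beta\neq0$ and $\alpha/\beta$ is not a root of unity. Let $P(m)$ be the greatest prime factor of $m$, with $P(0)=P(\pm1)=1$. Put
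$$\Psi(x)=x\exp\Big(\frac{\log x}{45\log\log x}\Big).$$

**Theorem 1.** *If $a/b$ and $\alpha/\beta$ are multiplicatively dependent, then $P(u_n)>\Psi(n)$ for all $n>C$, where $C$ is effectively computable in terms of $a,b,\alpha,\beta$.*

**Theorem 2.** *For every non-degenerate binary recurrence sequence, $P(u_n)>\Psi(n)$ for all $n$ outside a set of asymptotic density zero.*

### Previous results

Under the hypothesis of Theorem 1, the bound $P(u_n)>n-c$ is due to Schinzel [Sc] for real roots and to Luca [Lu] for non-real roots. Stewart [S13] proved Theorem 1 for Lucas sequences with $104$ in place of $45$, which settled Erdős's conjecture that $P(2^n-1)/n\to\infty$. In [S23] he proved Theorems 1 and 2 in general, again with $104$. These are the best previous results known to me.

The proof of Theorem 1 in [S23] rests on four ingredients:

- Yu's estimate for $p$-adic linear forms in many logarithms, the subject of the 68-page paper [Y];
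- the valuation bound and the main theorem that [S13] derives from it;
- an estimate for complex linear forms in logarithms;
- the arithmetic of cyclotomic values, with a separate analysis of their factors over $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$.

Bilu, Gun and Hong [BGH] made [S13] explicit and uniform, and Hong [H] extended it. These versions also rely on Yu's theorem.

### What is new

The proof below quotes none of those four ingredients.

1. The required $p$-adic bound is proved directly (§2). We construct one vanishing sum, and then repeatedly take square roots and a trace until a single term is left. This needs no multiplicity estimate and no Kummer independence hypothesis.
2. A weak archimedean bound suffices, and we prove it with one determinant (§3).
3. Theorem 1 follows by comparing $u_n$ with a single number $(\alpha/\beta)^M-1$ (§4). There are no primitive divisors and no cases according to roots of unity. Theorem 2 follows from the same lemma (§5).

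The better constant is a by-product. I make no claim to the uniformity in $\alpha,\beta$ obtained in [S13] and [BGH].

Several ideas are borrowed. Adjoining many small auxiliary numbers is Stewart's idea [S13]. Extrapolation followed by extraction of roots belongs to Baker's method (see [BS], [CW]), and restricting to one residue class is a device of its $p$-adic form (see [Y]). Section 3 uses Laurent's interpolation determinants and Nesterenko's zero lemma argument [LMN]. Primes are grouped by multiplicative order as in [H]. Setting aside the most divisible term in §5 is as in [S23].

### Notation and standard facts

Put $K=\mathbb Q(\alpha)$ and $g=[K:\mathbb Q]\le2$. Let $\Gamma$ be $\mathbb Q^\times$ if $g=1$, and the group of elements of norm $1$ in $K$ if $g=2$. Put
$$\gamma=\alpha/\beta,\qquad \xi=-a/b,\qquad\text{so that}\qquad u_n=b\beta^n(1-\xi\gamma^n).\tag{1}$$
If $g=2$, conjugation interchanges $\alpha,\beta$ and also $a,b$. Hence $\gamma,\xi\in\Gamma$ in all cases.

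Let $\mathfrak p$ be an unramified prime of $K$ above $p$. Then
$$\text{the }\mathfrak p\text{-units of }\Gamma\text{ reduce modulo }\mathfrak p\text{ into a group of order }p-1\text{ or }p+1.\tag{2}$$
Indeed, either the residue field is $\mathbb F_p$, or $p$ is inert and $x^{p+1}\equiv N_{K/\mathbb Q}(x)=1$.

Write $\|x\|$ for the largest modulus of a conjugate of $x$, and $h$ for the absolute logarithmic height. Besides basic algebraic number theory and the $p$-adic logarithm, we use the following textbook facts ([BG, Ch. 1 and §2.9], [D, Ch. 20]).

- **Siegel's lemma.** A system of $M$ homogeneous linear equations in $N\ge2M$ unknowns, with integer coefficients bounded by $A\ge1$, has a non-zero integer solution bounded by $NA$.
- **Heights.** We have $h(x^n)=|n|h(x)$, $h(xy)\le h(x)+h(y)$ and $|h(x-1)-h(x)|\le\log2$. A non-zero algebraic integer satisfies $h(x)\le\log\|x\|$. There is an effective $h_0>0$ such that every $x\in K^\times$ with $h(x)<h_0$ is a root of unity.
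- **Primes.** The $i$-th prime that splits completely in $K$ is $O(i\log 2i)$. This follows from the prime number theorem for progressions to a fixed modulus.

All implied constants, $o$-terms and thresholds are effective and depend only on the fixed algebraic numbers.

## 2. The $p$-adic bound

Put
$$E(x)=x\exp\Big(-\frac{\log x}{22\log\log x}\Big).$$

**Proposition 3.** *Fix multiplicatively independent $\theta_1,\dots,\theta_\rho\in\Gamma$. Let $\mathfrak p$ be a prime of $K$ above a sufficiently large prime $p$. If $b_1,\dots,b_\rho$ are integers with $|b_i|\le2p$ and $p\nmid b_1$, then*
$$\operatorname{ord}_{\mathfrak p}(\theta_1^{b_1}\cdots\theta_\rho^{b_\rho}-1)\le E(p).$$

The idea is as follows. We enlarge the list to $k$ numbers. A very strong congruence makes $\log(\theta_1^{\lambda_1}\cdots\theta_k^{\lambda_k})$, to high precision, a linear function of only $k-1$ variables. This saves enough equations for Siegel's lemma to produce a sum with many zeros, and a descent shows that no such sum exists.

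### Step 0. Auxiliary numbers and parameters

We extend $\theta_1,\dots,\theta_\rho$ to an infinite multiplicatively independent sequence $\theta_i=\mu_i/\nu_i\in\Gamma$, with $\mu_i,\nu_i\in\mathcal O_K$ and
$$\|\mu_i\|^g,\ \|\nu_i\|^g\ll i\log 2i.\tag{3}$$
If $K=\mathbb Q$, append the large primes in increasing order.

If $K=\mathbb Q(\sqrt D)$ with $D\in\mathbb Z$, let $\ell$ run through the large split primes and choose $\mathfrak l\mid\ell$. Two of the numbers $x+y\sqrt D$ with integers $0\le x,y\le\sqrt\ell$ are congruent modulo $\mathfrak l$. Their difference $\mu\ne0$ has $\|\mu\|\ll\sqrt\ell$, so its norm $\mu\mu'$ is $\ell$ times a bounded integer. Thus $\mu/\mu'$ has order $1$ at $\mathfrak l$ and is a unit above every other large rational prime. Append these quotients.

Now put
$$k=\Big\lceil\frac{\log p}{22\log\log p}\Big\rceil,\qquad L=\Big\lfloor\frac{p}{5.5^k}\Big\rfloor,\qquad \tau=\frac L{21},\qquad T=\frac{kL}{15}=1.4\,k\tau .$$
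Note that $L=p^{1-o(1)}$. Let $q_*$ be the least power of $2$ with $q_*\ge L(\log p)^2$, and put $U=2^kkq_*$. Since $5.5/2>e$, for large $p$ we have
$$21\cdot2^kk\tau\le U\le pe^{-k}\le E(p)<p.\tag{4}$$

For $\lambda\in\{0,\dots,L\}^k$ write $\theta^\lambda=\prod_{i\le k}\theta_i^{\lambda_i}$ and $m_\lambda=\prod_{i\le k}\mu_i^{\lambda_i}\nu_i^{L-\lambda_i}$. By (3),
$$g\log\|m_\lambda\|\le kL(\log\log p+O(1))\le\tau\log p.\tag{5}$$
Also by (3), the $\mu_i,\nu_i$ with $i\le k$ have norms smaller than $p$ in absolute value, so they are $\mathfrak p$-units.

We may assume that $p$ is odd and unramified. Let $\mathcal O$ be the ring of integers of the completion $K_{\mathfrak p}$, write $\operatorname{ord}=\operatorname{ord}_{\mathfrak p}$, and let $\log:\mathcal O^\times\to p\mathcal O$ be the $p$-adic logarithm. For $x\in1+p\mathcal O$ and $z\in\mathbb Z_p$ put $x^z=\exp(z\log x)$.

Set $b_i=0$ for $i>\rho$. Suppose that the proposition fails. By (4),
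$$\sum_{i\le k} b_i\log\theta_i\equiv0\pmod{p^U}.\tag{6}$$

### Step 1. A vanishing sum

Put $w(\lambda)=(b_1\lambda_i-b_i\lambda_1)_{2\le i\le k}\in\mathbb Z^{k-1}$. Its coordinates are bounded by $4pL\le p^2$. Hence $|Q(w(\lambda))|\le p^{3k\tau}$ for every monomial $Q$ in $k-1$ variables of degree at most $T$.

By (2), there is a set $\Lambda\subset\{0,\dots,L\}^k$ with $|\Lambda|\ge L^k/(p+1)$ on which $\theta^\lambda$ is constant modulo $\mathfrak p$. We seek integers $c_\lambda$, not all zero, such that
$$\sum_{\lambda\in\Lambda}c_\lambda Q(w(\lambda))\,m_\lambda^s=0\qquad(s\text{ odd},\ 0<s<2k,\ Q\text{ a monomial},\ \deg Q\le T).\tag{7}$$
Written in an integral basis of $K$, these are equations with integer coefficients of size $O(p^{5k\tau})$. Their number is at most
$$2k\frac{(T+k)^{k-1}}{(k-1)!}\le2ke^k\Big(\frac L{15}+1\Big)^{k-1}\ll k\Big(\frac{5.5\,e}{15}\Big)^k\frac{L^k}{p}.$$
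This is $o(|\Lambda|)$ because $5.5e<15$. As $|\Lambda|\le p^k$, Siegel's lemma gives a solution with $\sum|c_\lambda|\le p^{6k\tau}$. Thus
$$\sum_{\lambda\in\Lambda}|c_\lambda Q(w(\lambda))|\le p^{9k\tau}\qquad(Q\text{ a monomial},\ \deg Q\le T).\tag{8}$$

Fix $\lambda^*\in\Lambda$ with $c_{\lambda^*}\ne0$, and put
$$x_\lambda=m_\lambda/m_{\lambda^*}=\theta^{\lambda-\lambda^*}\in1+p\mathcal O\qquad(\lambda\in\Lambda).$$
We have the identity
$$b_1\log\theta^\lambda=\lambda_1\sum_{i\ge1}b_i\log\theta_i+\sum_{i\ge2}w_i(\lambda)\log\theta_i .$$
By (6), and since $p\nmid b_1$, there is therefore a polynomial $\phi$ over $\mathcal O$ of degree at most $1$ such that
$$\log x_\lambda\equiv\phi(w(\lambda))\pmod{p^U}\qquad(\lambda\in\Lambda).\tag{9}$$

### Step 2. The descent statement

For a power $q$ of $2$ and a polynomial $Q$ over $\mathcal O$, define
$$\Lambda_q=\{\lambda\in\Lambda:\ x_\lambda^{1/q}\in K\},\qquad f_{q,Q}(z)=\sum_{\lambda\in\Lambda_q}c_\lambda Q(w(\lambda))\,x_\lambda^{z/q}.$$
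We shall prove the following for $q=1,2,4,\dots,q_*$.

> $(C_q)$: $\ f_{q,Q}(s)=0$ whenever $s$ is odd, $0<s<2kq$ and $\deg Q\le T/q$.

This will give a contradiction. Indeed, $h(x_\lambda)\le2\tau\log p$ by (5). So for $\lambda\in\Lambda_{q_*}$ the number $x_\lambda^{1/q_*}\in K$ has height at most $1/\log p<h_0$. Then $x_\lambda$ is a root of unity, and independence forces $\lambda=\lambda^*$. Hence $\Lambda_{q_*}=\{\lambda^*\}$, and $(C_{q_*})$ with $Q=1$, $s=1$ says that $c_{\lambda^*}=0$.

Since $f_{q,Q}$ is linear in $Q$, vanishing need only be checked for monomials. In particular, $(C_1)$ follows from (7). Assume $(C_q)$ for some $q<q_*$, and write
$$f_Q=f_{q,Q},\qquad S=kq,\qquad\sigma=\tau/q.$$
Then $S\sigma=k\tau$, $\ T/q=1.4k\sigma$ and $2^kS\le U<p$.

Let $F=K(x_\lambda^{1/(2q)}:\lambda\in\Lambda_q)\subset K_{\mathfrak p}$. The numbers $x_\lambda^{1/q}$ with $\lambda\in\Lambda_q$ generate a subgroup of $K^\times\cap(1+p\mathcal O)$. The $q$-th power map embeds this subgroup in $\langle\theta_1,\dots,\theta_k\rangle\cong\mathbb Z^k$, so it is generated by at most $k$ elements. Therefore $[F:K]\le2^k$.

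### Step 3. Two estimates

In both estimates, $Q$ is a monomial of degree at most $T$.

**(A)** *Let $z\in\frac12\mathbb Z$, $z\ge0$ and $f_Q(z)\ne0$. Then $\operatorname{ord}f_Q(z)\le2^k(18S+z)\sigma$. If $z\in\mathbb Z$, the factor $2^k$ can be omitted.*

*Proof.* Choose $\eta$ with $\eta^{2q}=m_{\lambda^*}^{2z}$. Each $\eta x_\lambda^{z/q}$ is a $2q$-th root of $m_\lambda^{2z}$. By (5) and (8), $\eta f_Q(z)$ is an algebraic integer with $\|\eta f_Q(z)\|^g\le p^{(18S+z)\sigma}$. Its $2q$-th power $Y$ is a non-zero integer of $F$, and $Y$ divides its norm. Hence
$$2q\operatorname{ord}f_Q(z)\le\operatorname{ord}N_{F/\mathbb Q}(Y)\le2q\,[F:K]\,(18S+z)\sigma .$$
If $z\in\mathbb Z$, then $Y\in K$ and we use $K$ in place of $F$. ∎

**(B)** *Let $J$ be a set of integers in $[0,p)$. For each $j\in J$, let $d_j$ be a real number such that $f_R(j)=0$ for all polynomials $R$ with $\deg R\le d_j$. Then, for all $z\in\mathbb Z_p$,*
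$$\operatorname{ord}f_Q(z)\ge\min\Big(U,\ \sum_{j\in J}\max(0,d_j-\deg Q)\Big).$$

*Proof.* Let $n\le U<p$ be the ceiling of the right side. The coefficient of $z^i$ in the power series $f_Q$ has order at least $i-\operatorname{ord}(i!)$, and this is at least $n$ when $i\ge n$. So $f_Q$ reduces modulo $p^n$ to a polynomial $\bar f$ of degree less than $n$. By (9),
$$f_Q^{(i)}(j)\equiv q^{-i}f_{Q\phi^i}(j)=0\pmod{p^n}\qquad(0\le i\le d_j-\deg Q).$$
The factorials $i!$ with $i<n$ are units. Hence $\bar f$ is divisible by a power of $z-j$ with exponent at least $\max(0,d_j-\deg Q)$. These powers are pairwise comaximal, since the $j$ are distinct modulo $p$. Their product is monic of degree at least $n$ and divides $\bar f$. So $\bar f=0$. ∎

### Step 4. Proof of $(C_{2q})$

*Integers.* For $0\le s<2^kS$ put
$$t_s=\sigma\Big(1.4k-20-\sum_{S<i\le s}\frac1i\Big).$$
We show by induction on $s$ that
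$$f_Q(s)=0\qquad\text{whenever }\deg Q\le t_s.\tag{10}$$
Let $Q$ be a monomial with $\deg Q\le t_s$. The points $0\le j<s$, with $d_j=t_j$, contribute to the sum in (B) at least
$$\sum_{j<s}(t_j-t_s)=\sum_{i=1}^s i\,(t_{i-1}-t_i)\ge(s-S)\sigma .$$
At each of the $S$ odd points $j<2S$, whether or not $j<s$, the hypothesis $(C_q)$ allows us to take $d_j=1.4k\sigma$. Each of them increases this lower bound by at least $20\sigma$, so the total is at least $(19S+s)\sigma$. Also $U>(18S+s)\sigma$ by (4). Thus $\operatorname{ord}f_Q(s)>(18S+s)\sigma$, and (A) gives (10).

*Half-integers.* Since $\log2<0.7$ and $k$ is large,
$$t_s\ge\sigma(1.4k-20-k\log2)\ge0.7k\sigma+21\sigma\qquad(0\le s<2^kS).$$
Let $Q$ be a monomial with $\deg Q\le0.7k\sigma=T/(2q)$. Apply (B) with all $2^kS$ points of (10). In view of (4), we get $\operatorname{ord}f_Q(z)\ge21\cdot2^kS\sigma$ for every $z\in\mathbb Z_p$. By (A),
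$$f_Q(s/2)=\sum_{\lambda\in\Lambda_q}c_\lambda Q(w(\lambda))\,x_\lambda^{s/(2q)}=0\qquad(s\text{ odd},\ 0<s<4S).\tag{11}$$

*Trace.* Each $x_\lambda^{s/(2q)}$ in (11) is a square root of an element of $K$. Since $s$ is odd, it lies in $K$ exactly when $\lambda\in\Lambda_{2q}$. Otherwise its trace from $F$ to $K$ is zero. The trace of (11) therefore reads $[F:K]\,f_{2q,Q}(s)=0$.

This is $(C_{2q})$, and Proposition 3 is proved. ∎

## 3. The archimedean bound

**Lemma 4.** *For each embedding $K\subset\mathbb C$ and all integers $M\ge1$, we have $\log|\gamma^M-1|\ge-O(\sqrt M\log2M)$.*

*Proof.* If $|\gamma|\ne1$, then $|\gamma^M-1|\gg1$. So let $|\gamma|=1$. Then $K$ is imaginary quadratic, and its non-zero integers have modulus at least $1$.

Let $\zeta=e^{2\pi im/d}$ be an $M$-th root of unity nearest to $\gamma$, with $0\le m<d\le M$ and $\gcd(m,d)=1$. Then $|\gamma^M-1|\ge|\gamma-\zeta|>0$. Put $T=\lceil\sqrt d\,\rceil$ and $N=4T$. It suffices to prove that $|\gamma-\zeta|>T^{-N}$ when $d$ is large. In particular we may assume $N\le d$.

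*A non-zero determinant.* Consider the points $(w,\gamma^j)$, where $w,j$ are integers with
$$0\le j<2N,\qquad0\le w<4d,\qquad w\equiv jm\pmod d.$$
Suppose that $\sum_{s\in I}A_s(W)Y^s$ vanishes at all of them, where $\emptyset\ne I\subset\{0,1,2,3\}$ and the $A_s$ are non-zero polynomials of degree less than $T$. The polynomial
$$\det\big(\gamma^{ls}A_s(W+lm)\big)_{0\le l<|I|,\ s\in I}$$
has degree less than $N$. It is non-zero, because its leading coefficient is the product of those of the $A_s$ and a Vandermonde determinant in the distinct numbers $\gamma^s$. But for $0\le j<N$, the matrix evaluated at the least non-negative residue of $jm$ modulo $d$ kills the vector $(\gamma^{js})_{s\in I}$. This gives $N$ distinct roots, which is impossible.

We can therefore choose $N$ of the points, indexing the rows, so that
$$\Delta=\det\big((w/d)^t\gamma^{js}\big)\ne0,$$
where the columns are indexed by $0\le t<T$, $0\le s\le3$. The sum of $t$ over all columns is at most $N^2/8$. Clearing the denominators, which are powers of $d\le T^2$ and of $\beta$, gives
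$$|\Delta|\ge T^{-N^2/4}e^{-O(N^2)}.\tag{12}$$

*An upper bound.* Suppose that $|\gamma-\zeta|\le T^{-N}$. With $z=w/d\in[0,4)$, each entry of $\Delta$ differs from $z^t\zeta^{js}=z^te^{2\pi isz}$ by at most $T^{-N}e^{O(N)}$. By Cauchy's inequality on $|z|=T$, the $n$-th Taylor coefficient of this function has modulus at most $T^{t-n}e^{6\pi T}$.

So column $(t,s)$ is a sum of $N+1$ pieces, indexed by $n=0,\dots,N$. Piece $n<N$ is a multiple of the column with entries $z^n$, and piece $N$ is the remainder. The entries of piece $n$ are bounded by $T^{t-n}e^{O(N)}$.

Expand $\Delta$ multilinearly into $(N+1)^N$ determinants. In a non-zero one, no index $n<N$ occurs twice, so the indices sum to at least $N(N-1)/2$. Hence
$$|\Delta|\le T^{N^2/8-N(N-1)/2}e^{O(N^2)}=T^{-3N^2/8}e^{O(N^2)}.$$
This contradicts (12) for large $d$. ∎

## 4. Proof of Theorem 1

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$. Measure the closeness of $x\in K^\times$ to $1$ by
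$$\delta_v(x)=\max(0,-\log|x-1|_v).$$
For $x\ne1$, the height of $1/(x-1)$ is the sum of the $\delta_v(x)$ with weights $[K_v:\mathbb Q_v]/g\in[\frac12,1]$. So
$$h(x)-\log2\le\sum_v\delta_v(x)\le2h(x)+2\log2.\tag{13}$$
The triangle inequality gives
$$\delta_v(xy^{\pm1})\ge\min(\delta_v(x),\delta_v(y))-\varepsilon_v,\tag{14}$$
where $\varepsilon_v=\log4$ for archimedean $v$ and $\varepsilon_v=0$ otherwise. If $v\mid p$ and $|x-1|_v<p^{-1/(p-1)}$, the $p$-adic logarithm gives
$$\delta_v(x^m)=\delta_v(x)+\operatorname{ord}_p(m)\log p\qquad(m\ge1).\tag{15}$$

Fix $p_0\ge3$ so large that $E$ is increasing beyond $p_0$ and the following hold for all $p>p_0$: the prime $p$ is unramified, $a,b,\alpha,\beta$ are units above $p$, and Proposition 3 applies with $\rho=1$, $\theta_1=\gamma$.

For large $N$, let $V(N)$ consist of the archimedean places and the places above primes $p\le\Psi(N)$. Define $B>0$ by
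$$B^2=\Psi(N)\,E(\Psi(N))\log\Psi(N).$$
Since $\frac2{45}-\frac1{22}=-\frac1{990}$, for large $N$ we have
$$B\le N\exp\Big(-\frac{\log N}{2000\log\log N}\Big).\tag{16}$$

**Lemma 5.** *Uniformly for $1\le M\le N$, we have $\sum_{v\in V(N)}\delta_v(\gamma^M)=o(N)$.*

*Proof.* The archimedean places contribute $O(\sqrt N\log N)$ by Lemma 4. A finite place contributes only if $\gamma$ is a unit there. For such a place above $p\le p_0$, fix $d\ge1$ with $|\gamma^d-1|_v\le p^{-2}$. Then $\delta_v(\gamma^M)\le\delta_v(\gamma^{dM})=O(\log N)$ by (14) and (15).

For any other contributing place $v\mid p$, the order $d$ of $\gamma$ in the residue field divides $M$. By (15),
$$\delta_v(\gamma^M)\le\delta_v(\gamma^d)+\operatorname{ord}_p(M)\log p.$$
The last terms sum to at most $2\log M$. It remains to bound $\sum_{d\mid M}A_d$, where $A_d$ is the sum of $\delta_v(\gamma^d)$ over those of these places at which the order is $d$.

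By (13), $A_d\ll d$. By (2), the primes concerned satisfy $p\equiv\pm1\pmod d$, so there are $O(\Psi(N)/d)$ of them. Each place contributes at most $E(\Psi(N))\log\Psi(N)$, by Proposition 3 with $b_1=d$. Hence
$$A_d\ll\min(d,B^2/d)\le\sqrt{Bd}.$$
Since $M$ has $O(\log N)$ prime factors $\ell$, we have $\sum_{\ell\mid M}\ell^{-1/2}\ll\sqrt{\log N}$. Therefore
$$\sum_{d\mid M}A_d\ll\sqrt{BM}\prod_{\ell\mid M}(1-\ell^{-1/2})^{-1}\le\sqrt{BN}\,e^{O(\sqrt{\log N})}.$$
This is $o(N)$ by (16). ∎

Suppose that $n$ is large, $n\le N$ and $P(u_n)\le\Psi(n)$. Then $u_n\ne0$, because $nh(\gamma)>h(\xi)$. By (1), $\delta_v(\xi\gamma^n)=0$ for every $v\notin V(N)$. So (13) gives
$$\sum_{v\in V(N)}\delta_v(\xi\gamma^n)\ge nh(\gamma)-h(\xi)-\log2\gg n.\tag{17}$$

**Proof of Theorem 1.** The numbers $\xi$ and $\gamma$ are multiplicatively dependent, and $\gamma$ is not a root of unity. So $\xi^m=\gamma^l$ for some fixed integers $m\ge1$ and $l$, which can be found effectively by a search. Put $M=mn+l$ and $N=(m+1)n$. Then
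$$(\xi\gamma^n)^m=\gamma^M,$$
and $1\le M\le N$ for $n>|l|$. By (14) and Lemma 5,
$$\sum_{v\in V(N)}\delta_v(\xi\gamma^n)\le\sum_{v\in V(N)}\delta_v(\gamma^M)+O(1)=o(n).$$
This is incompatible with (17) once $n$ exceeds an effectively computable bound. For such $n$ we conclude that $P(u_n)>\Psi(n)$. ∎

## 5. Proof of Theorem 2

By Theorem 1 we may assume that $\xi$ and $\gamma$ are multiplicatively independent. Let $I$ be the set of integers in $(N/2,N]$, and let $\mathcal E$ be the set of $n\in I$ with $P(u_n)\le\Psi(n)$. By dyadic summation, it suffices to show that $|\mathcal E|=o(N)$.

For each $v\in V(N)$, choose $n_v\in I$ maximizing $\delta_v(\xi\gamma^n)$. For every other $n\in I$, (14) gives $\delta_v(\xi\gamma^n)\le\delta_v(\gamma^{|n-n_v|})+\varepsilon_v$. By Lemma 5,
$$\sum_{v\in V(N)}\ \sum_{n\in I,\ n\ne n_v}\delta_v(\xi\gamma^n)\le2\sum_{M\le N}\ \sum_{v\in V(N)}\delta_v(\gamma^M)+O(N)=o(N^2).\tag{18}$$

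Remove from $\mathcal E$ the indices $n_v$ for which $v$ is archimedean or lies above a prime $p\le N$. This removes $o(N)$ indices. Call the remaining set $\mathcal E'$.

For the places above primes $N<p\le\Psi(N)$, apply Proposition 3 with $(\theta_1,\theta_2)=(\xi,\gamma)$ and $(b_1,b_2)=(1,n_v)$. Their terms $\delta_v(\xi\gamma^{n_v})$ sum to at most $2B^2$, which is $o(N^2)$ by (16).

Summing (17) over $n\in\mathcal E'$ and using this bound together with (18), we get $N|\mathcal E'|=o(N^2)$. Hence $|\mathcal E|=o(N)$. ∎
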